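\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bn}{\mathbf{B}_{\rm num}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Base loci of cycles on singular varieties and over countable fields}
\author{Claude}
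\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to all projective varieties Lopez's theorems on cycle classes with empty augmented or restricted base locus. The cone of $k$-cycle classes with empty augmented base locus is always open in an explicit subspace. On an $n$-fold this subspace can be proper for every $k>n/2$, while for $k\le n/2$ the question is governed by the standard conjectures and is settled here in several cases. We also construct a pseudoeffective divisor class on a smooth threefold over $\overline{\FF}_p$ whose restricted base locus contains every closed point.
\end{abstract}

\maketitle

\section{Introduction}

The positivity of a Cartier divisor can be read from its asymptotic base loci \cite{elmnp}. The classes with empty augmented base locus form an open cone, the ample cone, whose closure consists of the classes with empty restricted base locus. This is true on every projective variety, however singular.

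Lopez \cite{lo} developed a similar picture for cycles of any dimension. To recall it, let $X$ be a projective variety of dimension $n$, let $1\le k\le n-1$, and let $N_k(X)$ be the space of real $k$-cycles modulo numerical equivalence. By an \emph{ample intersection} we mean a class $[A_1\cdots A_{n-k}]$, where the $A_i$ are ample $\R$-Cartier $\R$-divisors.

\begin{defi}[\cite{lo}]
For $\alpha\in N_k(X)$, let $\Bn(\alpha)$ be the intersection of the supports of the effective real cycles of class $\alpha$, or $X$ if there are none. With $\gamma$ ranging over the ample intersections, put
\[ \B_+(\alpha)=\bigcap_\gamma \Bn(\alpha-\gamma),\qquad \B_-(\alpha)=\bigcup_\gamma \Bn(\alpha+\gamma). \]
Let $NSA_k(X)$ be the cone of classes $\beta$ with $\Bn(\beta)=\emptyset$. Let $P_k(X)$ be the set of sums $\gamma+\beta$, with $\gamma$ an ample intersection and $\beta\in NSA_k(X)$.
\end{defi}

By \cite[Thm.~2]{lo}, $P_k(X)$ is the cone of classes with $\B_+(\alpha)=\emptyset$. The other main results of that paper carry hypotheses. If $X$ is \emph{smooth}, then $P_k(X)$ is open and full-dimensional, and its closure is the set of classes with $\B_-(\alpha)=\emptyset$ \cite[Thms.~1 and 3]{lo}. If the base field is \emph{uncountable}, then $\B_-(\alpha)\ne X$ for every pseudoeffective $\alpha$ \cite[Thm.~3(ii)]{lo}. Kyaw's recent description of the $k$-dimensional part of $\B_-(\alpha)$ \cite{ky} assumes both. The purpose of this paper is to find out what is true without these hypotheses.

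The effect of the singularities is measured by the following subspace.

\begin{defi}
For a point $x\in X$, let $C_k(X,x)\subseteq N_k(X)$ be the convex cone generated by the $k$-dimensional subvarieties not containing $x$, and let $W_k(X,x)$ be its linear span. Put
\[ W_k(X)=\bigcap_{x\in X}W_k(X,x). \]
\end{defi}

Thus $W_k(X)$ consists of the classes that can be moved off any one point, with no condition on the signs of the coefficients. Write $N^j(X)$ for the dual of $N_j(X)$.

\begin{bthm}\label{main}
Let $X$ be any projective variety of dimension $n$ and let $1\le k\le n-1$. Then
\begin{itemize}
\item[(i)] $P_k(X)$ is open and full-dimensional in $W_k(X)$, and is the interior of $NSA_k(X)$ in that space;
\item[(ii)] $\B_-(\alpha)=\emptyset$ if and only if $\alpha\in\overline{P_k(X)}$;
\item[(iii)] $W_k(X)\supseteq N^{n-k}(X)\cap[X]$. Hence the classes $c$ with $c\cap[X]\in P_k(X)$ form a nonempty open convex cone in $N^{n-k}(X)$.
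\end{itemize}
\end{bthm}

On a smooth variety $N^{n-k}(X)\cap[X]=N_k(X)$, and we recover Lopez's statements. Openness in the whole of $N_k(X)$ holds much more generally.

\begin{bthm}\label{open}
Let $X$ be a projective variety of dimension $n$ and let $1\le k\le n-1$. Then $P_k(X)$ is open and full-dimensional in $N_k(X)$ in each of the following cases:
\begin{itemize}
\item[(i)] $k=1$;
\item[(ii)] there is a surjective morphism $Y\to X$, with $Y$ smooth and projective, all of whose fibers have codimension greater than $k$ in $Y$;
\item[(iii)] the base field is $\CC$, $k=2$ and $n\ge4$;
\item[(iv)] the base field is $\CC$, $2k\le n$, and $X$ is the image of a smooth projective variety on which numerical and homological equivalence agree for rational cycles of codimension $n-k+1$.
\end{itemize}
\end{bthm}

Case (ii) covers complex varieties with quotient singularities for all $k$, since these have smooth finite covers \cite{kv}. It also covers varieties with a small projective resolution for $2k\le n$. Case (iv) covers toric varieties, Schubert varieties and, by \cite{li}, images of abelian varieties. Grothendieck's standard conjectures predict that its last hypothesis always holds.

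The next result shows that the bound $2k\le n$ is optimal, and that the appearance of the standard conjectures is not an accident of the proof.

\begin{bthm}\label{sharp}
Fix an algebraically closed field.
\begin{itemize}
\item[(i)] If $n/2<k\le n-1$ and $X$ is the projective cone over the Segre variety $\PP^{n-k}\times\PP^{k-1}$, then $P_k(X)$ has empty interior in $N_k(X)$.
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $P_k(X)$ is open in $N_k(X)$ for all projective varieties $X$ and all $1\le k<\frac12\dim X$;
\item[(b)] for all projective varieties $Y$, all ample divisors $h$ on $Y$ and all $0\le j<\frac12\dim Y$, intersection with $h$ maps $N_{j+1}(Y)$ onto $N_j(Y)$.
\end{itemize}
\end{itemize}
\end{bthm}

The cone in (i) has a resolution whose only nontrivial fiber is $\PP^{n-k}$, so the bound in Theorem \ref{open}(ii) is optimal too. Over $\CC$ the outcome is this: \emph{$P_k(X)$ is open for all $n$-folds $X$ if and only if $2k\le n$}, unconditionally when $n\le5$ or $k\le2$, and in general if the standard conjectures hold. We do not prove the remaining cases unconditionally. Doing so would prove (b), the hard Lefschetz statement modulo numerical equivalence, which is open even for smooth $Y$.

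Cones play a similar role in the work of Roberts--Srinivas \cite{rs} and Kurano \cite{ku} on numerical equivalence over local rings. The threshold of half the dimension and its link with the standard conjectures already occur in \cite[\S7]{ku}.

Finally, uncountability cannot be dropped from \cite[Thm.~3(ii)]{lo}. This is so even for divisors on smooth varieties, where the same assumption is customary (see \cite[\S2]{mu}).

\begin{bthm}\label{count}
Let $p\ge5$ be a prime and let $n\ge3$. There are a smooth projective variety $X$ of dimension $n$ over $\overline{\FF}_p$ and a pseudoeffective class $\alpha\in N_{n-1}(X)$ such that $\B_-(\alpha)$ contains every closed point of $X$.
\end{bthm}

Zariski decomposition excludes such an example on a smooth surface, so the range of $n$ is optimal. We do not know what happens over $\overline{\Q}$. The construction combines two known ideas. Lesieutre \cite{le} used pseudo-automorphisms to make $\B_-$ Zariski dense, and Bogomolov--Tschinkel \cite{bt} used the fact that all $\overline{\FF}_p$-points of an abelian variety are torsion to cover Kummer surfaces by rational curves.

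\section{Notation}

Varieties are integral and defined over an algebraically closed field. Points are closed points. A $j$-cycle is numerically trivial if every weight $j$ polynomial in Chern classes of vector bundles has degree zero on it \cite[Def.~19.1]{fu}. Thus $N_j(X)$ is finite-dimensional and $N^j(X)$ consists of classes of real Chern polynomials. These classes can be multiplied and pulled back, and they act on $N_*(X)$ by cap product (see \cite[\S2]{fl}).

By the definitions, $x\notin\Bn(\alpha)$ if and only if $\alpha\in C_k(X,x)$. Hence
\[ NSA_k(X)=\bigcap_{x\in X}C_k(X,x)\subseteq W_k(X). \]
Ample intersections lie in $NSA_k(X)$ and are stable under positive scaling. If $\gamma,\gamma'$ are two of them, then by \cite[Prop.~4.1(iv)(a)]{lo}, which holds on any projective variety,
\begin{equation}\label{compare}
t\gamma-\gamma'\in NSA_k(X)\quad\text{for }t\gg0.
\end{equation}

For a convex cone $C$ in a finite-dimensional space $W$, we denote by $\Int_W C$ its interior in $W$. An element $\gamma\in C$ is interior if and only if, for each $\beta\in W$, one has $t\gamma+\beta\in C$ for $t\gg0$. Moreover $\overline C+\Int_WC\subseteq\Int_WC$.

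\section{Cycles missing a point}

The first part of the next lemma is a pointed version of the bigness of complete intersections \cite[Lemma 2.12]{fl}.

\begin{lemma}\label{interior}
Let $\gamma\in N_k(X)$ be an ample intersection. Then
\begin{itemize}
\item[(i)] $\gamma$ is interior to $C_k(X,x)$ in $W_k(X,x)$, for every $x\in X$;
\item[(ii)] $\gamma$ is interior to $NSA_k(X)$ in $W_k(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) it suffices to show that $t\gamma-[V]\in C_k(X,x)$ for $t\gg0$, whenever $V$ is a $k$-dimensional subvariety missing $x$. Take an ample divisor $H$ such that $\mathcal I_V(H)$ is globally generated, and general members $D_1,\dots,D_{n-k}$ of $|\mathcal I_V(H)|$. This system has no base points outside $V$, so the $D_i$ miss $x$ and meet properly outside $V$. As $\dim V=k$, they meet properly everywhere, and $V$ is a component of their intersection. The cycle $D_1\cdots D_{n-k}$ is therefore effective, misses $x$, and contains $V$ with coefficient at least one \cite[Prop.~7.1]{fu}. Hence $[H^{n-k}]-[V]\in C_k(X,x)$, and (i) follows from \eqref{compare}.

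For (ii) let $\beta\in W_k(X)$. The closed sets $\Bn(t\gamma+\beta)$ decrease as $t$ increases, because $\gamma\in NSA_k(X)$. By (i) no point lies in all of them. Since $X$ is noetherian, they are empty for $t\gg0$.
\end{proof}

\begin{lemma}\label{convex}
Let $W\subseteq N_k(X)$ be a subspace, and let $C\subseteq W$ be a convex cone such that $\Int_WC$ contains all ample intersections. For $\alpha\in N_k(X)$ we have:
\begin{itemize}
\item[(i)] $\alpha-\gamma\in C$ for some ample intersection $\gamma$ if and only if $\alpha\in\Int_WC$;
\item[(ii)] $\alpha+\gamma\in C$ for all ample intersections $\gamma$ if and only if $\alpha\in\overline C$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion $\overline C+\Int_WC\subseteq\Int_WC$ gives ``only if'' in (i) and ``if'' in (ii). For the other two implications, use $\varepsilon\gamma$ with $\varepsilon>0$ arbitrarily small.
\end{proof}

Taking $C=C_k(X,x)$, we obtain a description of both base loci one point at a time.

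\begin{prop}\label{point}
Let $\alpha\in N_k(X)$ and $x\in X$. Then $x\notin\B_+(\alpha)$ if and only if $\alpha$ lies in the relative interior of $C_k(X,x)$, and $x\notin\B_-(\alpha)$ if and only if $\alpha\in\overline{C_k(X,x)}$. \qed
\end{prop}

\begin{lemma}\label{chern}
If $j\ge1$, $c\in N^j(X)$ and $\beta\in N_{k+j}(X)$, then $c\cap\beta\in W_k(X)$.
\end{lemma}

\begin{proof}
By linearity it is enough to treat $c_i(\mathcal E)\cap Z$, where $\mathcal E$ is a vector bundle, $i\ge1$ and $Z$ is a $(k+i)$-cycle. Given $x$, let $U$ be a neighborhood of $x$ on which $\mathcal E$ is trivial. Our class restricts to zero in the Chow group $A_k(U)$. By the localization sequence \cite[Prop.~1.8]{fu} it is represented by a cycle on $X\setminus U$, so it lies in $W_k(X,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{interior}(ii), Lemma \ref{convex} applies to $C=NSA_k(X)$ and $W=W_k(X)$. Its first part says that $P_k(X)=\Int_WC$, which is nonempty. This is (i). Its second part says that $\B_-(\alpha)=\emptyset$ if and only if $\alpha\in\overline C$. A convex set with nonempty interior has the same closure as its interior, and (ii) follows. Finally (iii) follows from (i) and Lemma \ref{chern} with $\beta=[X]$; the cone in question contains $H^{n-k}$ for $H$ ample.
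\end{proof}

\section{Proof of Theorem \ref{open}}

We will use the following facts about a complex projective variety $X$ of dimension $n$, with an ample class $H$. Cohomology has real coefficients.

\begin{itemize}
\item[(A)] The intersection cohomology $IH^i(X)$ carries a pure Hodge structure of weight $i$. The natural map $H^*(X)\to IH^*(X)$, written $c\mapsto\bar c$, is $H^*(X)$-linear and is a morphism of mixed Hodge structures. The intersection pairing satisfies $\langle\bar c,\bar c'\rangle=\int_Xcc'$. If $2k\le n$ and $u\in IH^{2k}(X)$ is a nonzero class of type $(k,k)$ with $H^{n-2k+1}u=0$, then $(-1)^k\langle u,H^{n-2k}u\rangle>0$. See \cite{sa} and \cite[\S2.2]{dcm}.
\item[(B)] If $\pi:Y\to X$ is surjective and $Y$ is smooth and projective, then for $c\in H^i(X)$ one has $\bar c=0$ if and only if $\pi^*c=0$. Indeed both conditions say that $c$ lies in the part of weight at most $i-1$, by \cite{we} and \cite[Prop.~8.2.5]{de} respectively.
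\end{itemize}

\begin{proof}
By Theorem \ref{main}(i) we have to show that $W_k(X)=N_k(X)$.

In case (i), the Hodge index theorem shows that $\cap[X]:N^1(X)\to N_{n-1}(X)$ is injective \cite[Ex.~19.3.3]{fu}. Its transpose $\cap[X]:N^{n-1}(X)\to N_1(X)$ is then surjective, and Theorem \ref{main}(iii) applies.

In case (ii), call the morphism $\pi$. Let $x\in X$ and let $V\subset X$ be a $k$-dimensional subvariety. Choose a $k$-dimensional subvariety $V'\subset Y$ mapping onto $V$. By Chow's moving lemma \cite[\S11.4]{fu}, $V'$ is rationally equivalent to a cycle $Z$ meeting every component of $\pi^{-1}(x)$ properly. For dimension reasons $Z$ misses $\pi^{-1}(x)$. So $\pi_*Z$ misses $x$, and its class is a positive multiple of $[V]$.

In case (iv), let $\pi:Y\to X$ be the given surjection. Let $c$ be a real Chern polynomial of weight $k$ which vanishes on $W_k(X)$. We must prove that $c=0$ in $N^k(X)$. By Lemma \ref{chern}, $W_k(X)$ contains $H^{n-2k+1}\cap N_{n-k+1}(X)$ as well as the class $cH^{n-2k}\cap[X]$. Therefore
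\begin{equation}\label{two}
cH^{n-2k+1}=0\ \text{ in }N^{n-k+1}(X),\qquad \int_Xc^2H^{n-2k}=0.
\end{equation}
By the projection formula, $\pi^*(cH^{n-2k+1})$ is a numerically trivial real cycle class of codimension $n-k+1$ on $Y$. By hypothesis it vanishes in cohomology, so (B) gives $H^{n-2k+1}\bar c=0$. Now $\bar c$ has type $(k,k)$, so (A) and the second equality in \eqref{two} force $\bar c=0$. Using (B) again we get $\pi^*c=0$ in cohomology. Since $\pi_*:N_k(Y)\to N_k(X)$ is surjective, $c=0$ in $N^k(X)$.

Case (iii) follows from (iv) applied to a resolution of $X$, because numerical and homological equivalence agree for rational $1$-cycles on smooth complex projective varieties \cite{li}.
\end{proof}

\section{The case of cones}

\begin{prop}\label{cone}
Let $Y\subset\PP^N$ be a projective variety of dimension $n-1$ with hyperplane class $h$, and let $X\subset\PP^{N+1}$ be the cone over $Y$. If $W_k(X)=N_k(X)$, then $h\cap N_k(Y)=N_{k-1}(Y)$.
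\end{prop}

\begin{proof}
Let $i:Y\to X$ be the section by the hyperplane at infinity. We first check that the Gysin map $i^*$ respects numerical equivalence. Let $Z$ be a numerically trivial $k$-cycle on $X$. By Riemann--Roch \cite[Thm.~18.3, Cor.~18.3.2]{fu}, there is a rational combination $\zeta$ of coherent sheaves with Todd class $\tau_X(\zeta)=Z$, and
\[ \tau_Y(i^*\zeta)=\td(\mathcal O_Y(h))^{-1}\cap i^*Z. \]
Let $\mathcal F$ be a vector bundle on $Y$. As $Y$ is a Cartier divisor on $X$, the sheaf $i_*\mathcal F$ has a finite locally free resolution. Hence
\[ \int_Y\ch(\mathcal F)\td(\mathcal O_Y(h))^{-1}\cap i^*Z=\chi(Y,\mathcal F\otimes i^*\zeta)=\chi(X,i_*\mathcal F\otimes^L\zeta)=\int_X\ch(i_*\mathcal F)\cap Z=0. \]
Rational combinations of Chern characters form a ring, which is graded because it is stable under the Adams operations. So this ring contains every rational Chern polynomial. It follows that $i^*Z$ is numerically trivial.

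We thus have a map $i^*:N_k(X)\to N_{k-1}(Y)$. It is surjective, as one sees by taking cones over subvarieties of $Y$. Let $v$ be the vertex and $q:X\setminus\{v\}\to Y$ the projection. Then $qi={\rm id}$ and $\mathcal O_X(Y)\cong q^*\mathcal O_Y(h)$ away from $v$. So if a $k$-dimensional subvariety $V$ misses $v$, the projection formula for $q|_V$ gives $i^*[V]=h\cap q_*[V]$. Hence $i^*W_k(X,v)\subseteq h\cap N_k(Y)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Y=\PP^{n-k}\times\PP^{k-1}$, with $n-k\le k-1$. Counting products of linear subspaces, we find $\dim N_k(Y)=n-k$ and $\dim N_{k-1}(Y)=n-k+1$. By Proposition \ref{cone}, the subspace $W_k(X)$, which contains $P_k(X)$, is proper. This proves (i).

In (ii), statement (b) implies (a) by Lemma \ref{chern} and Theorem \ref{main}(i). Conversely assume (a), and put $d=\dim Y$. We may suppose that $h$ is very ample. Proposition \ref{cone} with $k=j+1$ proves (b) whenever $2j\le d-2$. Suppose that (b) fails for some $Y$ and some $j$ with $2j<d$. By duality there is a nonzero $c\in N^j(Y)$ with $hc=0$. The class $p_1^*c\cdot p_2^*c\in N^{2j}(Y\times Y)$ is nonzero, as one sees by evaluating on products of subvarieties. It is killed by the ample class $p_1^*h+p_2^*h$. Since $4j\le2d-2$, this contradicts the case already proved.
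\end{proof}

\section{A Calabi--Yau threefold}\label{cy}

From now on the base field is $K=\overline{\FF}_p$, with $p\ge5$. Let $E$ be the elliptic curve $x^2=u^3+1$, with origin at infinity. A primitive cube root of unity $\omega$ acts on $E$ by $(u,x)\mapsto(\omega u,x)$. This automorphism generates a subring $\Lambda\subseteq{\rm End}(E)$ isomorphic to the Eisenstein integers. Its fixed points are the origin and $\pm e$, where $e=(0,1)$.

Let $A=E^3$, with coordinates $(u_i,x_i)$ and the diagonal action of $\omega$, and let $\bar X=A/\langle\omega\rangle$. Blowing up the $27$ fixed points of $A$ and taking the quotient gives a resolution $\rho:X\to\bar X$. This $X$ is the well-known smooth projective threefold with trivial canonical bundle of \cite{be}. The exceptional divisors $R_1,\dots,R_{27}$ are the projectivized tangent spaces of $A$ at the fixed points. Let $X^\circ$ be their complement. The morphism
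\[ \xx=(x_1,x_2,x_3):X\to(\PP^1)^3 \]
factors through a finite morphism on $\bar X$, and $X\setminus X^\circ=\xx^{-1}(\{1,-1,\infty\}^3)$.

A birational self-map $g$ of $X$ is defined in codimension one, so it multiplies a nowhere vanishing $3$-form by a nonzero constant. Thus $g$ is \'etale, hence an open immersion, on its domain of definition. In particular it is an isomorphism in codimension one, and pullback by birational self-maps is functorial on divisors and preserves spaces of sections. Numerically trivial line bundles over $K$ are torsion, so these maps also act on $N^1(X)=N_2(X)$.

Let $\Gamma\subset{\rm Aut}(X)$ be the group generated by $GL_3(\Lambda)$ and the translations by the $27$ fixed points. We need one more symmetry. Compactify $\Aff^3$ to $\PP^3$, with homogeneous coordinates
\[ \ell_0=1+x_1+x_2+x_3,\quad \ell_1=1+x_1-x_2-x_3,\quad \ell_2=1-x_1+x_2-x_3,\quad \ell_3=1-x_1-x_2+x_3, \]
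so that $\Aff^3=\{\sum\ell_i\neq0\}$. Let $\kappa$ be the Cremona involution $\ell_i\mapsto1/\ell_i$. For $\{i,j,l\}=\{1,2,3\}$ we have
\[ 4(1-x_i^2)=(\ell_0+\ell_i)(\ell_j+\ell_l), \]
and $\kappa$ divides each of these three quadratic forms by $\ell_0\ell_1\ell_2\ell_3$. So $\kappa$ preserves their ratios. The function field of $X$ is the degree $9$ extension of $K(x_1,x_2,x_3)$ generated by $a=u_1/u_3$ and $b=u_2/u_3$, with relations
\[ a^3=\frac{x_1^2-1}{x_3^2-1},\qquad b^3=\frac{x_2^2-1}{x_3^2-1}. \]
Hence there is a birational involution $\tau$ of $X$ which fixes $a$ and $b$ and satisfies $\xx\tau=\kappa\xx$. Let $G$ be the group generated by $\Gamma$ and $\tau$. Both $X$ and all elements of $G$ are defined over $\FF_{p^2}$.

\begin{prop}\label{undefined}
For every point $\xi\in X$ there is an element of $G$ which is not defined at $\xi$.
\end{prop}

\begin{proof}
If $g\in G$ is defined at $\xi$, then it is a local isomorphism there, so we are free to replace $\xi$ by $g(\xi)$.

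Suppose first that $\xi\in X^\circ$, and lift it to $(P_1,P_2,P_3)\in A$. The $P_i$ are torsion, so they generate a finite $\Lambda$-module $M\subset E(K)$. A prime element $\pi\in\Lambda$ kills at most $\deg\pi=|\Lambda/\pi\Lambda|$ elements of $M$. As $\Lambda$ is a principal ideal domain, $M$ is cyclic. Write $P_i=\lambda_iQ$ with $\lambda_i\in\Lambda$. Some element of $GL_3(\Lambda)$ takes $(\lambda_1,\lambda_2,\lambda_3)$ to $(0,\delta,\delta)$, where $\delta$ is their greatest common divisor. After a further translation we may assume that $\xi$ is the image of a point $(e,P,P)$. Here $P$ is not the origin, since $\xi\in X^\circ$.

Then $\xx(\xi)=(1,s,s)\in\Aff^3$ lies on both planes $\ell_2=0$ and $\ell_3=0$. As $\xx$ is quasi-finite on $X^\circ$, there are prime divisors $D_2,D_3$ through $\xi$ dominating these planes. Now $\kappa$ contracts the two planes to the points $(-1,1,-1)$ and $(-1,-1,1)$ respectively. If $\tau$ were defined at $\xi$, restricting $\xx\tau=\kappa\xx$ to $D_2$ and to $D_3$ would give two different values for $\xx(\tau(\xi))$. So $\tau$ is not defined at $\xi$.

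Suppose next that $\xi\notin X^\circ$. After a translation, $\xi$ lies on the exceptional divisor $R$ over $(e,e,e)$. The $u_i$ are local parameters at this point, hence homogeneous coordinates on $R$. The conjugate of $GL_3(\Lambda)$ fixing $(e,e,e)$ acts on $R$ through the tangent action $\Lambda\to K$. The image of the latter is the field $\FF=\FF_p(\omega)$, which has at least $7$ elements. So we may assume that $\xi=(a:b:1)$, and we may add arbitrary elements of $\FF$ to $a$ and $b$. Put
\begin{gather*}
m_1=a^3-b^3-1,\qquad m_2=-a^3+b^3-1,\qquad m_3=-a^3-b^3+1,\\
\Phi(a,b)=m_1m_2m_3(m_1m_2+m_1m_3+m_2m_3).
\end{gather*}
The polynomial $\Phi$ is symmetric in $a,b$. It has degree $5$ in $a^3$, with leading coefficient $-1$, and $\Phi(0,0)=-1$. If $a\notin\FF$, then the elements $(a+s)^3$ with $s\in\FF$ are pairwise distinct, so $\Phi(a+s,b)\neq0$ for some $s$. The case $b\notin\FF$ is symmetric. If $a,b\in\FF$, we can move $\xi$ to $(0:0:1)$. Thus we may always assume that $\Phi(a,b)\ne0$.

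The function $r=u_3^3$ is a local equation for $R$ on $X$ near $\xi$. Since $x_i-1=u_i^3/(x_i+1)$, the functions $2\ell_i/r$, for $i=1,2,3$, are regular at $\xi$ and restrict to $m_i$ on $R$. Also $\ell_0=4$ on $R$. Hence $\kappa\xx$ is defined at $\xi$, and in the coordinates $\ell_i$ its value is
\begin{equation}\label{onR}
(0:1/m_1:1/m_2:1/m_3).
\end{equation}
This point lies in $\Aff^3$, because $\Phi(a,b)\ne0$. Exactly one of its coordinates vanishes, whereas at a point of $\{1,-1\}^3$ either three of the $\ell_i$ vanish or none does. So either $\tau$ is not defined at $\xi$, or $\tau(\xi)\in X^\circ$ and the first case applies.
\end{proof}

Let $F_i\in N^1(X)$ be the class of a fiber of $x_i:X\to\PP^1$. Put $F=F_1$ and
\[ \mathcal S=\{g^*F:g\in G\}. \]
The set $\mathcal S$ contains $F_2$ and $F_3$. Transforming a general fiber of $x_1$, we see that each element of $\mathcal S$ is the class of a prime divisor different from all the $R_i$.

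\begin{lemma}\label{ample}
Some finite sum of elements of $\mathcal S$ is ample.
\end{lemma}

\begin{proof}
We have $x_1=(\ell_0+\ell_1-\ell_2-\ell_3)/\sum\ell_i$, and the map $(m_1:m_2:m_3)$ from $R$ to $\PP^2$ is dominant. By \eqref{onR}, $\tau^*x_1$ is nonconstant on $R$. So the transform under $\tau$ of a general fiber of $x_1$ meets $R$, and contains no $R_i$. The translations permute the $R_i\cong\PP^2$ transitively. Hence the sum $\theta$ of the $27$ translates of $\tau^*F$ is ample on every $R_i$, that is, $\theta$ is $\rho$-ample. As $F_1+F_2+F_3$ is the pullback of an ample class on $\bar X$, the class $\theta+m(F_1+F_2+F_3)$ is ample for $m\gg0$.
\end{proof}

\begin{lemma}\label{contract}
For every finite subset $\mathcal S_0\subset\mathcal S$ there is a sequence $\gamma_m\in\Gamma$ such that, for each $\theta\in\mathcal S_0$, the classes $m^{-2}\gamma_m^*\theta$ converge to a positive multiple of $F$.
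\end{lemma}

\begin{proof}
Since $\bar X$ is $\Q$-factorial, there is a $\Gamma$-invariant decomposition
\[ N^1(X)=\rho^*N^1(\bar X)\oplus\bigoplus_i\R[R_i]. \]
The group $\Gamma$ acts on the last summand by permutations, so only the component $\bar\theta$ of $\theta$ in $N^1(\bar X)\subseteq N^1(A)$ matters. On $A$ this component is the class of a nonzero effective divisor, hence it is nef.

View $v\in\Z^3$ as a homomorphism $E\to A$. By the theorem of the cube, $q_\theta(v)=\deg v^*\bar\theta\ge0$ is a quadratic form in $v$. It is not zero: the sum of its values on the standard basis is $\frac12\bar\theta\cdot\Theta^2>0$, where $\Theta$ is the product principal polarization. Choose a primitive $v$ with $q_\theta(v)>0$ for all $\theta\in\mathcal S_0$, and $\gamma_0\in SL_3(\Z)$ with second column $v$. Define
\[ \gamma_m(P_1,P_2,P_3)=\gamma_0(P_1,P_2+mP_1,P_3), \]
so that $\gamma_m=\gamma_0+m\,v\circ p_1$. By the theorem of the cube again,
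\[ \gamma_m^*\bar\theta=m^2p_1^*v^*\bar\theta+O(m)=\tfrac13q_\theta(v)\,m^2F+O(m). \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{count}}

We keep the notation of Section \ref{cy}.

\begin{lemma}\label{indet}
Let $H$ be an ample divisor on $X$. If $g\in G$ is not defined at $\xi$, then $\xi\in\B_-(g^*H)$.
\end{lemma}

\begin{proof}
Replacing $H$ by a multiple, assume that it is very ample and that its section ring is generated in degree one. The section ring of $L=g^*H$ is isomorphic to that of $H$, and all sections of $L$ vanish at $\xi$, since otherwise $g$ would be defined there. So all members of $|mL|$ have multiplicity at least $m$ at $\xi$. Numerically trivial line bundles being torsion, every effective $\Q$-divisor numerically equivalent to $L$ has multiplicity at least $1$ at $\xi$.

As $L$ is big, $cL\sim H+N$ for some integer $c>0$ and some effective divisor $N$. Suppose that $\xi\notin\B_-(L)$. For each rational $\varepsilon>0$ there is then an effective divisor $D_\varepsilon\equiv L+\varepsilon H$ missing $\xi$. Its coefficients are a nonnegative solution of a rational linear system, so we may take them to be rational. Since $D_\varepsilon+\varepsilon N\equiv(1+c\varepsilon)L$, we get $\varepsilon\mult_\xi N\ge1+c\varepsilon$. This is impossible for small $\varepsilon$.
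\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix a norm on $N^1(X)$, and let $\Sigma$ be the closure of $\{\theta/\|\theta\|:\theta\in\mathcal S\}$. It is a nonempty compact set of pseudoeffective classes. For a point $\xi\in X$, the set
\[ U_\xi=\{\alpha\in\Sigma:\xi\in\B_-(\alpha)\}=\Sigma\setminus\overline{C_2(X,\xi)} \]
is open in $\Sigma$, the equality being Proposition \ref{point}. We claim that it is dense. It suffices to show that every open cone $\mathcal U\subset N^1(X)$ containing a class $g^*F$, with $g\in G$, also contains an element of $\mathcal S$ outside $\overline{C_2(X,\xi)}$.

Choose a finite field $\FF_q\supseteq\FF_{p^2}$ with $\xi\in X(\FF_q)$. By Proposition \ref{undefined} there is a finite set $T\subset G$, containing the identity, such that at each point of $X(\FF_q)$ some element of $T$ is not defined. By Lemma \ref{ample} there is an ample class $H=\theta_1+\dots+\theta_s$ with $\theta_i\in\mathcal S$. Apply Lemma \ref{contract} to the finitely many classes $t^*\theta_i$, with $t\in T$. For $m\gg0$, the element $f=\gamma_mg$ satisfies
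\begin{equation}\label{inU}
(tf)^*\theta_i=g^*\gamma_m^*t^*\theta_i\in\mathcal U\qquad\text{for all }t\in T\text{ and all }i.
\end{equation}
There is $t\in T$ such that $tf$ is not defined at $\xi$. Indeed, if $f$ is not defined at $\xi$, take the identity. Otherwise $f$ is a local isomorphism at $\xi$ and $f(\xi)\in X(\FF_q)$, and we take $t$ not defined at $f(\xi)$. By Lemma \ref{indet}, the class $(tf)^*H=\sum_i(tf)^*\theta_i$ lies outside the convex cone $\overline{C_2(X,\xi)}$. Hence so does one of the classes $(tf)^*\theta_i\in\mathcal S$. By \eqref{inU} the claim is proved.

Since $X$ has only countably many points, Baire's theorem provides a class $\alpha\in\bigcap_\xi U_\xi$. It is pseudoeffective, and $\B_-(\alpha)$ contains every point of $X$. This settles the case $n=3$.

For $n>3$, let $\alpha'$ be the pullback of $\alpha$ to $X\times\PP^{n-3}$, which is again pseudoeffective. If some point $(\xi,y)$ were not in $\B_-(\alpha')$, then $\alpha'$ would be a limit of classes of effective divisors missing $(\xi,y)$. Restricting them to $X\times\{y\}$ would give $\alpha\in\overline{C_2(X,\xi)}$, a contradiction.
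\end{proof}

\end{document}
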